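\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\limL}{\stackrel{L^1}{\Longrightarrow}}
\newcommand{\limst}{\stackrel{\mathrm{st}}{\Longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{High-frequency limit theorems for parabolic stochastic PDEs\\ via It\^o's formula}
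\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong's stable central limit theorem for variation functionals of the stochastic heat equation with random volatility. It\^o's formula, applied to a Gaussian smoothing of the test function, writes the estimation error as a continuous martingale plus negligible terms. The bracket of this martingale is identified by the law of large numbers, which we also prove. The argument needs no iterated truncation, block splitting or chaos expansion, and it works under slightly weaker hypotheses than the original one.
\end{abstract}

\section{Introduction}

The strength of the noise acting on a spatial system can seldom be measured directly, but it can be recovered from the rapid fluctuations of the system at a few fixed places. The basic model for this problem is
\begin{equation}\label{SHE}
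\partial_tY(t,x)=\frac\kappa2\sum_{k=1}^d\partial_k^2Y(t,x)-\lambda Y(t,x)+\sigma(t,x)\dot W(t,x),
\end{equation}
with constants $\kappa,\lambda>0$, a Gaussian noise $\dot W$ and a random volatility field $\sigma$. One records $Y$ at finitely many sites with a small time step $\Delta_n$ and averages a function $f$ of the normalized increments. Chong \cite{Chong20} proved that these averages converge to integrated functionals of $\sigma$, with mixed Gaussian errors of order $\sqrt{\Delta_n}$. All estimators and confidence bounds in \cite{Chong20} rest on these two theorems.

\subsection{Objective and related literature}

Our aim is a simple proof of the central limit theorem \cite[Theorem~2.3]{Chong20} in its full generality. The difficulty is that $Y(\cdot,x)$ is neither a semimartingale, so that the theory of \cite{JP12} does not apply, nor Gaussian, as it is in the works \cite{BT20,CH20} on deterministic volatility. The results of \cite{BCP11} for moving averages require a volatility that is smoother in time than Brownian motion and has no space variable.

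The proof in \cite{Chong20} truncates the increments along a sequence of scales and groups them into large and small blocks. It freezes $\sigma$ on each block and verifies a discrete martingale limit theorem by polynomial approximation and the diagram formula. The resulting centering is a conditional expectation, which is evaluated along a second sequence of scales defined by a recurrence. The sequel \cite{Chong19} on multiplicative noise builds on the same scheme. We know of no other proof of the theorem.

\subsection{Results and methodology}

Theorems~\ref{LLN} and~\ref{CLT} below contain Theorems~2.1 and~2.3 of \cite{Chong20}. No result of that paper is used. Besides standard stochastic calculus, we only need the stable limit theorem for continuous martingales, recalled as Theorem~\ref{Jacod}.

Each increment of $Y$ is the terminal value of a martingale, obtained by stopping its stochastic integral at an earlier time $s$. At time $s$, we predict $f$ of the increment as if the volatility were going to stay at its current value, and we subtract the mean that corresponds to this same value. The volatility thus enters as a moving parameter, and It\^o's formula produces the correct centering by itself. Since $f$ is even, the centered predictions of all future increments have a bounded sum. This fact replaces both sequences of scales.

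The second observation is that the resulting martingale is driven by the noise in a shrinking neighborhood of the sites. It is therefore asymptotically orthogonal to every fixed martingale. This gives the stability of the convergence, and it also removes the effect of the correlation between $\sigma$ and $W$.

The ingredients have precedents. Summing predictions to obtain a martingale is Gordin's method \cite{Gordin69}, and correctors with a slowly moving parameter are standard in diffusion approximation \cite{PSV77,PV03}. It\^o calculus for stopped Volterra integrals is developed in \cite{VZ19}. Orthogonality through spatial concentration was used by Jan\'ak and Rei{\ss} \cite{JR23} for local measurements of the heat equation. From \cite{Chong20} we keep the window length in \eqref{window}, the use of the reflection symmetry of the heat kernel, the splitting into residue classes in Lemma~\ref{average}, and the outline of the proof of the law of large numbers. What we add is the decomposition \eqref{ito} and the proof built on it.

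Section~\ref{model} states the theorems, and Section~\ref{overview} reduces them to statements that are all proved in the appendices. We abbreviate $\int_a^b\int_{\R^d}$ by $\iint_a^b$. The symbols $[u]$ and $\{u\}$ are the integer and fractional parts of $u$, $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $A:B=\sum_{a,b}A_{ab}B_{ab}$. Constants hidden in $\lesssim$ may depend on the model, on the test function and on an arbitrary fixed horizon $T$, but not on $n$ or on running indices.

\section{Model and main results}\label{model}

Let $(\Omega,\F,(\F_t)_{t\in\R},\mathbb P)$ satisfy the usual conditions. The centered Gaussian noise $W$ is adapted, its increments after time $t$ are independent of $\F_t$, and its covariance measure is $\dd s\,\Lambda(\dd y,\dd z)$. We allow two cases:
\begin{itemize}
\item \emph{Riesz noise:} $\Lambda(\dd y,\dd z)=c_\alpha|y-z|^{-\alpha}\,\dd y\,\dd z$ with $0<\alpha<d\wedge2$ and $c_\alpha>0$;
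\item \emph{white noise:} $d=1$ and $\Lambda(\dd y,\dd z)=\delta_z(\dd y)\,\dd z$, in which case $\alpha=1$.
\end{itemize}
For functions on $\R^d$, put
\[
(\phi,\phi')_\Lambda=\int\phi(y)\phi'(z)\,\Lambda(\dd y,\dd z),\qquad \|\phi\|_\Lambda=(|\phi|,|\phi|)_\Lambda^{1/2}.
\]
Predictable fields $\chi$ with $\E\int\|\chi(s)\|_\Lambda^2\,\dd s<\infty$ can be integrated against $W$, and the integral is a continuous martingale with bracket $\int(\chi(s),\chi(s))_\Lambda\,\dd s$; see \cite{Walsh86}. Given a predictable field $\sigma$ that is bounded in $L^2$, we consider the mild solution of \eqref{SHE},
\[
Y(t,x)=\iint_{-\infty}^tG(t-s,x-y)\sigma(s,y)\,W(\dd s,\dd y),\qquad G(t,y)=e^{-\lambda t}\varphi_t(y).
\]
Here $\varphi_t$ is the density of $N(0,\kappa t\,\mathrm{Id}_d)$ for $t>0$, and $\varphi_t=0$ for $t\le0$.

Fix distinct sites $x_1,\dots,x_N$ and a sequence $\Delta_n\to0$. Write
\[
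\Delta^n_iY=\bigl(Y(i\Delta_n,x_j)-Y((i-1)\Delta_n,x_j)\bigr)_{j=1}^N,\qquad \us(t)=(\sigma(t,x_j))_{j=1}^N,
\]
and let $\tau_n^2$ be the variance of an entry of $\Delta^n_iY$ when $\sigma\equiv1$. The variation functional of $f\colon\R^{N\times L}\to\R^M$ is
\[
V^n_f(t)=\Delta_n\sum_{i=1}^{[t/\Delta_n]-L+1}f\Bigl(\frac{\Delta^n_iY}{\tau_n},\dots,\frac{\Delta^n_{i+L-1}Y}{\tau_n}\Bigr).
\]

To describe the limits, let $(Z_{jl}\colon 1\le j\le N,\ l\ge1)$ be a centered Gaussian array with
\[
\mathrm{Cov}(Z_{jl},Z_{j'l'})=\Gamma_{|l-l'|}\one_{j=j'},\qquad
\Gamma_r=\tfrac12\bigl((r+1)^{1-\alpha/2}-2r^{1-\alpha/2}+|r-1|^{1-\alpha/2}\bigr).
\]
Let $Z^{(r)}$ consist of its columns $r+1,\dots,r+L$. For $w\in\R^N$, write $(w\circ z)_{jl}=w_jz_{jl}$ and
\[
\mu(w)=\E f(w\circ Z^{(0)}),\qquad
R_r(w)=\mathrm{Cov}\bigl(f(w\circ Z^{(r)}),f(w\circ Z^{(0)})\bigr)\in\R^{M\times M}.
\]
In the notation of \cite{Chong20}, these are $\mu_f(v)$ and $(\rho_{f_m,f_{m'}}(r;v))_{m,m'}$ at $v=(w_1^2,\dots,w_N^2)$. Finally, $X^n\limL X$ means that $\E\sup_{t\le T}|X^n(t)-X(t)|\to0$ for all $T$, and $\limst$ is stable convergence in law for the local uniform topology.

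\begin{assumption}\label{AssA}
For some $p\ge2$ and $\epsilon>0$, the following holds.
\begin{itemize}
\item[A1.] $f$ is continuous and $|f(z)|\lesssim1+|z|^p$.
\item[A2.] $\sup_{t,x}\|\sigma(t,x)\|_{p+\epsilon}<\infty$.
\item[A3.] $\omega(\delta)=\sup\{\|\sigma(t,x)-\sigma(s,y)\|_2\colon|t-s|\le\delta,\ |x-y|\le\delta\}$ tends to $0$ with $\delta$.
\end{itemize}
\end{assumption}

\begin{theorem}[Law of large numbers]\label{LLN}
Assumption~\ref{AssA} implies $V^n_f(t)\limL V_f(t)=\int_0^t\mu(\us(s))\,\dd s$.
\end{theorem}

\begin{assumption}\label{AssB}
For some $p\ge2$, $q>2p$ and $\gamma\in(\frac12,1]$, the following holds.
\begin{itemize}
\item[B1.] $f$ is even and of class $C^3$, with
\[
|f(z)|\lesssim1+|z|^p,\qquad|\nabla f(z)|\lesssim1+|z|^{p-1},\qquad|\nabla^2f(z)|+|\nabla^3f(z)|\lesssim1+|z|^{p-2}.
\]
\item[B2.] For Riesz noise with $\alpha\le1$, each coordinate of $f$ is a function of a single row of $z$.
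\item[B3.] We have
\[
\sigma(t,x)=\sigma^{(0)}(t,x)+\iint_{-\infty}^tK(t-s,x-y)\rho(s,y)\,W'(\dd s,\dd y).
\]
Here $W'$ is a Riesz or white noise for the same filtration, with spatial covariance $\Lambda'$ and jointly Gaussian with $W$. The fields $\sigma^{(0)}$ and $\rho$ are predictable and bounded in $L^q$, and
\[
\sup_x\|\sigma^{(0)}(t,x)-\sigma^{(0)}(s,x)\|_{2p}\lesssim|t-s|^\gamma.
\]
For each $t$, the function $\sigma^{(0)}(t,\cdot)$ is almost surely twice differentiable, and its first and second derivatives are bounded in $L^p$, uniformly in $(t,x)$. The kernel $K\colon[0,\infty)\times\R^d\to\R$ has a time derivative and spatial partial derivatives of orders one and two. If $k$ is $K$ or one of these derivatives, then $\int_0^\infty\|k(t)\|_{\Lambda'}^2\,\dd t<\infty$.
\end{itemize}
\end{assumption}

\begin{theorem}[Central limit theorem]\label{CLT}
Under Assumption~\ref{AssB}, the series
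\[
\cC(t)=\int_0^tR_0(\us(s))\,\dd s+\sum_{r=1}^\infty\int_0^t(R_r+R_r^\top)(\us(s))\,\dd s
\]
converges in $L^1$, and
\[
\Delta_n^{-1/2}(V^n_f-V_f)\limst\cZ.
\]
The limit is continuous and lives on a very good filtered extension of $(\Omega,\F,(\F_t)_{t\ge0},\mathbb P)$. Given $\F$, it is centered Gaussian, its increments are independent, and $\cZ(t)$ has covariance matrix $\cC(t)$.
\end{theorem}

\begin{remark}
Assumption~B of \cite{Chong20} asks in addition for fourth derivatives of $f$, third spatial derivatives of $K$, and H\"older continuity of $\rho$ in time. Our proof has no use for these conditions. For example, it covers $f(z)=|z|^p$ also when $3<p<4$.
\end{remark}

\section{Overview of proofs}\label{overview}

We write $\Delta=\Delta_n$ and $t_i=i\Delta$, and we mostly suppress $n$ in the notation. Define
\[
g_l(t,y)=\frac{G(t-(L-l)\Delta,y)-G(t-(L-l+1)\Delta,y)}{\tau_n},\qquad g_{jl}(t,y)=g_l(t,x_j-y).
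\]
With $g=(g_{jl})\in\R^{N\times L}$, consider the martingales
\[
X_i(s)=\iint_{-\infty}^sg(t_i-u,y)\sigma(u,y)\,W(\dd u,\dd y),\qquad s\le t_i.
\]
The matrix $X_i(t_i)$ contains the last $L$ normalized increments up to time $t_i$, so that
\[
V^n_f(t)=\Delta\sum_{i=L}^{[t/\Delta]}f(X_i(t_i)).
\]
We follow $X_i$ over the window $(s_i,t_i]$, where
\begin{equation}\label{window}
s_i=t_i-h,\qquad h=k_n\Delta,\qquad k_n=[\Delta^{-a}],\qquad\frac1{2+\alpha}<a<\frac12.
\end{equation}
We take $n$ so large that $k_n\ge L$ and $h\le1$. The variance that an increment receives from noise older than $t$ will be bounded by a multiple of
\[
\theta(t)=(1+t/\Delta)^{-1-\alpha/2}.
\]
This function satisfies
\begin{equation}\label{small}
h+\theta(h)=o(\sqrt\Delta),\qquad\sum_{r\ge0}\theta(r\Delta)\lesssim1,\qquad\int_0^\infty\theta(t)\,\dd t\lesssim\Delta.
\end{equation}

\subsection{Overview of the proof of Theorem~\ref{LLN}}

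Theorem~\ref{LLN} is a special case of the following statement, in which the test function may also depend on the volatility. We prove it by freezing $\sigma$ at the start of each window.

\begin{proposition}\label{genLLN}
Suppose that A3 holds and that $\sigma$ is bounded in $L^q$ for some $q>2$. Let $\phi$ be continuous on $\R^{N\times L}\times\R^N$, with $|\phi(z,w)|\lesssim(1+|z|+|w|)^{q'}$ for some $q'\in(0,q)$. Then
\[
\Delta\sum_{i=L}^{[t/\Delta]}\phi(X_i(t_i),\us(t_i))\limL\int_0^t\bar\phi(\us(s))\,\dd s,\qquad\bar\phi(w)=\E\phi(w\circ Z^{(0)},w).
\]
\end{proposition}

\subsection{Overview of the proof of Theorem~\ref{CLT}}

Assumption~\ref{AssB} is now in force. Unless stated otherwise, the index $i$ runs over $i\ge k_n$, so that $s_i\ge0$, and estimates are uniform over those $i$ with $s_i\le T$. Formulas involving derivatives of $f$ are read coordinate by coordinate.

\subsubsection*{Step 1: It\^o's formula}

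Averaging the H\"older part of $\us$ over one time step turns $\us$ into a semimartingale.

\begin{lemma}\label{smooth}
There is a continuous square-integrable martingale $S$, not depending on $n$, with $\dd\langle S\rangle_s=c(s)\,\dd s$, and there are continuous semimartingales $\sigma^n$ with $\dd\sigma^n=b^n\,\dd s+\dd S$, such that locally uniformly in $s\ge0$,
\[
\|\sigma^n(s)\|_q+\|c(s)\|_p\lesssim1,\qquad\|\sigma^n(s)-\us(s)\|_{2p}\lesssim\Delta^\gamma,\qquad\|b^n(s)\|_{2p}\lesssim\Delta^{\gamma-1}.
\]
\end{lemma}

Let $Q_{ll'}(t)=(g_l(t),g_{l'}(t))_\Lambda$. For $t\in[0,\infty]$, let $\zeta_t$ be a centered Gaussian $N\times L$ matrix whose rows are independent with covariance $\int_0^tQ(u)\,\dd u$. The centered prediction described in the introduction is
\[
U(t,z,w)=\E f(z+w\circ\zeta_t)-\mu_n(w),\qquad\mu_n(w)=\E f(w\circ\zeta_\infty).
\]
In particular, $U(0,z,w)=f(z)-\mu_n(w)$.

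\begin{lemma}\label{Ulemma}
We have $|\mu_n(w)-\mu(w)|\lesssim\Delta(1+|w|)^p$. For $t\notin\Delta\mathbb Z$,
\begin{equation}\label{heat}
\partial_tU=\frac12\sum_{j,l,l'}w_j^2\,Q_{ll'}(t)\,\partial_{z_{jl}}\partial_{z_{jl'}}U.
\end{equation}
Moreover, with $P=1+|z|+|w|$ and $\nabla=\nabla_{(z,w)}$,
\begin{gather}
|\nabla U|\lesssim P^{p-1},\qquad|\nabla^2U|\lesssim P^{p-2},\label{U1}\\
|U|+|\nabla_wU|\lesssim|z|^2P^{p-2}+\theta(t)(1+|w|)^p.\label{U2}
\end{gather}
\end{lemma}

The evenness of $f$ is used only for \eqref{U2}. For $s\in[s_i,t_i]$, set
\[
U_i(s)=U(t_i-s,X_i(s),\sigma^n(s)),
\]
and let $\nabla_zU_i(s)$ and similar symbols be the derivatives of $U$ at the same point. We apply It\^o's formula and \eqref{heat} between consecutive grid points. As $Q$ is integrable, all terms extend continuously to the grid points, and we obtain
\begin{equation}\label{ito}
U_i(t\wedge t_i)-U_i(s_i)=\cM_i(t)+D_i(t)+E_i(t),\qquad t\ge s_i.
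\end{equation}
Here, for all $t\ge0$ and with integrals over $(s_i,t_i]\cap[0,t]$,
\begin{align*}
\cM_i(t)&=\int\nabla_zU_i:\dd X_i,\\
D_i(t)&=\int\Bigl(\nabla_wU_i\cdot b^n+\tfrac12\nabla_w^2U_i:c+\tfrac12\nabla_z^2U_i:\Xi_i\Bigr)\,\dd s,\\
E_i(t)&=\int\nabla_wU_i\cdot\dd S+\sum_{j=1}^N\int\partial_{w_j}\nabla_zU_i:\dd\langle X_i,S_j\rangle.
\end{align*}
The array $\Xi_i$ is the difference between the true and the predicted covariance rate of $X_i$:
\[
\Xi_i(s)_{jl,j'l'}=\bigl(g_{jl}(t_i-s)\sigma(s),\,g_{j'l'}(t_i-s)\sigma(s)\bigr)_\Lambda-\one_{j=j'}\,\sigma^n_j(s)^2\,Q_{ll'}(t_i-s).
\]

\subsubsection*{Step 2: Martingale approximation}

The drift in \eqref{ito} is negligible in absolute value.

\begin{lemma}\label{drift}
$\E\sup_t|D_i(t)|=o(\sqrt\Delta)$.
\end{lemma}

The next lemma deals with the covariation in $E_i$ and will be used again in Step~3.

\begin{lemma}\label{orth}
Let $H^n_i$ be predictable $\R^{N\times L}$-valued processes that vanish outside $(s_i,t_i]$ and satisfy $\|H^n_i(s)\|_{q/(p-1)}\lesssim1$. Then $J^n=\sqrt\Delta\sum_i\int_0^\cdot H^n_i:\dd X_i$ satisfies
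\[
\E\int_0^T|\dd\langle J^n,\cN\rangle|\to0
\]
for every square-integrable martingale $\cN$.
\end{lemma}

Summing \eqref{ito} over $i$ now leaves only the continuous martingale $\cM^n=\sqrt\Delta\sum_i\cM_i$.

\begin{lemma}\label{approx}
With $\bar t=\Delta[t/\Delta]$, we have $\Delta^{-1/2}(V^n_f(t)-V_f(t))-\cM^n(\bar t)\limL0$.
\end{lemma}

\subsubsection*{Step 3: The limit of the martingale}

By \eqref{ito}, the terminal value of $\cM_i$ is close to $f(X_i(t_i))-\mu(\us(t_i))$. Hence Proposition~\ref{genLLN} identifies the bracket of $\cM^n$.

\begin{lemma}\label{bracket}
The series defining $\cC$ converges in the sense of $\limL$, so $\cC$ is continuous. For every $t$, we have $\langle\cM^n\rangle_t\to\cC(t)$ in $L^1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{CLT}]
By \eqref{moments} below, Lemma~\ref{orth} applies to the coordinates of $\cM^n$. Together with Lemma~\ref{bracket}, it verifies the hypotheses of Theorem~\ref{Jacod}, so $\cM^n\limst\cZ$. Since the limit is continuous, $\sup_{t\le T}|\cM^n(t)-\cM^n(\bar t)|\to0$ in probability. Lemma~\ref{approx} completes the proof.
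\end{proof}

\appendix

\section{Auxiliary results}

The following theorem is due to Jacod \cite{Jacod97}. It is the case of \cite[Theorem~IX.7.3]{JS03} in which the processes are continuous martingales and the reference martingale is zero.

\begin{theorem}\label{Jacod}
Let $\cM^n$ be continuous square-integrable $\R^M$-valued martingales starting at $0$, and let $\cC$ be a continuous adapted process. Suppose that $\langle\cM^n\rangle_t\to\cC(t)$ and $\langle\cM^n,\cN\rangle_t\to0$ in probability, for every $t$ and every bounded martingale $\cN$. Then $\cM^n\limst\cZ$, where $\cZ$ is related to $\cC$ as in Theorem~\ref{CLT}.
\end{theorem}

We use two further standard facts. First, let $r\ge2$ and suppose that $\|\chi(s,y)\|_r\le\bar\chi(s,y)$. The inequalities of Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz give
\begin{equation}\label{BDG}
\Bigl\|\iint\chi\,\dd W\Bigr\|_r^2\lesssim\Bigl\|\int(\chi(s),\chi(s))_\Lambda\,\dd s\Bigr\|_{r/2}\le\int\|\bar\chi(s)\|_\Lambda^2\,\dd s.
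\end{equation}
Second, let $\xi_0,\xi_1$ be independent centered Gaussian vectors with covariance matrices $C_0,C_1$, possibly singular. If $\phi\in C^2$ has second derivatives of polynomial growth, then
\begin{equation}\label{interp}
\E\phi(\xi_1)-\E\phi(\xi_0)=\frac12\int_0^1(C_1-C_0):\E\nabla^2\phi(\sqrt u\,\xi_1+\sqrt{1-u}\,\xi_0)\,\dd u.
\end{equation}
To see this, differentiate $\E\phi(\sqrt u\,\xi_1+\sqrt{1-u}\,\xi_0)$ in $u$ and use Gaussian integration by parts.

\begin{lemma}\label{average}
If the variables $\eta_i=\eta^n_i$ are $\F_{t_i}$-measurable and bounded in $L^r$ for some $r>1$, then $\Delta\sum_{i=1}^{[t/\Delta]}(\eta_i-\E[\eta_i\mid\F_{s_i}])\limL0$.
\end{lemma}

\begin{proof}
We may take $r\le2$. The summands with $i$ in a given residue class modulo $k_n$ are martingale differences, and there are $O(1/h)$ of them up to time $T$. By Burkholder's inequality, their maximal partial sum has $L^r$-norm $O(h^{-1/r})$. Adding up the classes gives the bound $\Delta k_nh^{-1/r}=h^{1-1/r}\to0$.
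\end{proof}

\begin{lemma}\label{vol}
Under B3, the field $\sigma$ is bounded in $L^q$ and $\|K(0)\|_{\Lambda'}<\infty$. Uniformly in $x,y$ and $s\le t\le s+1$,
\begin{gather}
\Bigl\|\sigma(t,x)-\sigma(s,x)-\iint_s^tK(0,x-z)\rho(u,z)\,W'(\dd u,\dd z)\Bigr\|_{2p}\lesssim(t-s)^\gamma,\label{time}\\
\begin{aligned}
\|\sigma(t,x+y)-\sigma(t,x)\|_p&\lesssim|y|,\\
\|\sigma(t,x+y)+\sigma(t,x-y)-2\sigma(t,x)\|_p&\lesssim|y|^2.
\end{aligned}\label{space}
\end{gather}
In particular, A3 holds.
\end{lemma}

\begin{proof}
Put $\|k\|_*^2=\int\|k(u)\|_{\Lambda'}^2\,\dd u$ for deterministic kernels $k$. By \eqref{BDG}, $\|\iint k\rho\,\dd W'\|_q\lesssim\|k\|_*$, so $\sigma$ is bounded in $L^q$. The norm $\|\cdot\|_*$ is translation invariant and controls local $L^1$-norms. An everywhere differentiable function of one variable with locally integrable derivative is the integral of that derivative. Hence the partial derivatives of $K$ are also weak derivatives, and $K(0,z)=K(t,z)-\int_0^t\partial_tK(v,z)\,\dd v$ for almost every $z$. Averaging over $t\in[0,1]$ yields $\|K(0)\|_{\Lambda'}\le\|K\|_*+\|\partial_tK\|_*$.

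The variable in \eqref{time} is the increment of $\sigma^{(0)}$ plus $\iint k\rho\,\dd W'$, where
\[
k(u,z)=\int_s^t\partial_tK(v-u,x-z)\one_{v>u}\,\dd v.
\]
Minkowski's inequality gives $\|k\|_*\le(t-s)\|\partial_tK\|_*$, which proves \eqref{time}.

For \eqref{space}, fix $y$ and use
\begin{align*}
\phi(x+y)-\phi(x)&=\int_0^1y\cdot\nabla\phi(x+vy)\,\dd v,\\
\phi(x+y)+\phi(x-y)-2\phi(x)&=\int_{-1}^1(1-|v|)\,y^\top\nabla^2\phi(x+vy)\,y\,\dd v.
\end{align*}
These identities hold almost surely for $\phi=\sigma^{(0)}(t,\cdot)$, and for almost all $(u,x)$ when $\phi=K(u,\cdot)$. Apply Minkowski's inequality, with $\|\cdot\|_p$ in the first case and $\|\cdot\|_*$ in the second. Finally, A3 follows from \eqref{time} and \eqref{space}, because the integral in \eqref{time} has $L^2$-norm $O(\sqrt{t-s})$.
\end{proof}

\section{Heat kernel estimates}

The kernels $g_l$ are controlled by the envelope
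\[
\psi(t)=\Delta^{-1/2}\{t/\Delta\}^{-\alpha/4}(1+t/\Delta)^{-1-\alpha/4}\one_{t>0},\qquad t\notin\Delta\mathbb Z.
\]
Since $\alpha<2$, its periodic factor is square-integrable over a period. Summing over the periods gives
\begin{gather}
\int_t^\infty\psi(u)^2\,\dd u\lesssim\theta(t),\qquad\int_0^\infty u\,\psi(u)^2\,\dd u\lesssim\Delta,\label{env1}\\
\int_0^\infty\psi(u)\psi(u+r\Delta)\,\dd u\lesssim(1+r)^{-1-\alpha/4},\qquad
\Delta\int_0^T\Bigl(\sum_i\psi(t_i-s)\Bigr)^2\dd s\lesssim1,\label{env2}
\end{gather}
uniformly in $t\ge0$ and $r=0,1,\dots$.

\begin{lemma}\label{kernel}\leavevmode
\begin{enumerate}
\item[(1)] $\tau_n^2\asymp\Delta^{1-\alpha/2}$, the function $Q$ is continuous off $\Delta\mathbb Z$, and $\int_0^\infty Q_{ll'}(t)\,\dd t=\Gamma_{|l-l'|}+O(\Delta)$.
\item[(2)] For $\beta\in\{0,1,2\}$ and $t\in(0,\infty)\setminus\Delta\mathbb Z$,
\[
\bigl\||\cdot|^\beta g_l(t)\bigr\|_\Lambda\lesssim t^{\beta/2}\psi(t),\qquad\int|g_l(t,y)|\,\dd y\lesssim\tau_n^{-1}(1+t/\Delta)^{-1}.
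\]
\item[(3)] For $j\ne j'$, the integral $\int_0^\infty(|g_{jl}(t)|,|g_{j'l'}(t)|)_\Lambda\,\dd t$ is $O(\Delta^{\alpha/2})$ for Riesz noise and $O(\Delta)$ for white noise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the semigroup property and scaling, $(\varphi_s,\varphi_t)_\Lambda=c_0(s+t)^{-\alpha/2}$ for $s,t>0$ and a constant $c_0\in(0,\infty)$. This gives the continuity of $Q$, as well as
\[
\int_0^\infty(G(u),G(u+t))_\Lambda\,\dd u=\frac{c_0}2\int_t^\infty e^{-\lambda u}u^{-\alpha/2}\,\dd u.
\]
Thus, when $\sigma\equiv1$, an increment of $Y(\cdot,x)$ over a time $t$ has variance
\[
v(t)=c_0\int_0^te^{-\lambda u}u^{-\alpha/2}\,\dd u=\frac{c_0\,t^{1-\alpha/2}}{1-\alpha/2}\,(1+O(t)).
\]
We have $\tau_n^2=v(\Delta)$. By polarization, with $r=|l-l'|$,
\[
\int_0^\infty Q_{ll'}(t)\,\dd t=\frac{v((r+1)\Delta)-2v(r\Delta)+v(|r-1|\Delta)}{2v(\Delta)}=\Gamma_r+O(\Delta).
\]

(2) A time shift by $(L-l)\Delta$ only affects the constants, so let $l=L$. Differentiation gives $|\partial_tG(t,y)|\lesssim t^{-1}\varphi_{2t}(y)$. Also, $\varphi_{2u}\lesssim\varphi_{2t}$ for $u\in[t/2,t]$. Therefore
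\[
\tau_n|g_L(t)|\lesssim\begin{cases}\varphi_t+\varphi_{t-\Delta},&t\le2\Delta,\\(\Delta/t)\,\varphi_{2t},&t>2\Delta.\end{cases}
\]
Both bounds follow, since $|y|^\beta\varphi_t(y)\lesssim t^{\beta/2}\varphi_{2t}(y)$, $\|\varphi_t\|_\Lambda\asymp t^{-\alpha/4}$ and $\int\varphi_t=1$.

(3) Let $\delta=|x_j-x_{j'}|/3$. On the set where $|y-x_j|\le\delta$ and $|z-x_{j'}|\le\delta$, the measure $\Lambda$ has a bounded density, and it vanishes in the white case. By (2), this set contributes $O(\Delta/\tau_n^2)=O(\Delta^{\alpha/2})$ or $0$, respectively. Elsewhere, $1\le\delta^{-2}(|y-x_j|^2+|z-x_{j'}|^2)$. By the Cauchy--Schwarz inequality and (2), the remaining contribution is $\lesssim\int t\,\psi(t)^2\,\dd t\lesssim\Delta$.
\end{proof}

If $\sigma$ is bounded in $L^q$, then \eqref{BDG}, Lemma~\ref{kernel}(2) and \eqref{env1} yield
\begin{equation}\label{Xmom}
\|X_i(s)\|_q^2\lesssim\theta(t_i-s),\qquad s\le t_i.
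\end{equation}

\section{Details for the proof of Theorem~\ref{LLN}}

\begin{proof}[Proof of Proposition~\ref{genLLN}]
The Gaussian matrix $\xi_i=\iint_{s_i}^{t_i}g(t_i-u,y)\,W(\dd u,\dd y)$ is independent of $\F_{s_i}$, and its law does not depend on $i$. By Lemma~\ref{kernel} and $\theta(h)\to0$, its covariance tends to that of $Z^{(0)}$. Hence $\bar\phi_n(w)=\E\phi(w\circ\xi_i,w)$ converges to the continuous function $\bar\phi$ locally uniformly, and $|\bar\phi_n(w)|\lesssim(1+|w|)^{q'}$.

For $\delta\ge h$ and $u\in[s_i,t_i]$, we have $\|\sigma(u,y)-\sigma(s_i,x_j)\|_2\lesssim\omega(\delta)+|y-x_j|/\delta$. By \eqref{BDG}, Lemma~\ref{kernel}(2) and \eqref{env1},
\[
\|X_i(t_i)-\us(s_i)\circ\xi_i\|_2^2\lesssim\theta(h)+\omega(\delta)^2+\Delta/\delta^2.
\]
Letting $n\to\infty$ and then $\delta\to0$ shows that the left-hand side tends to $0$, uniformly in $i$.

Put $\eta_i=\phi(\us(s_i)\circ\xi_i,\us(s_i))$, so that $\E[\eta_i\mid\F_{s_i}]=\bar\phi_n(\us(s_i))$. By A3 and uniform continuity on compact sets, the differences
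\[
\phi(X_i(t_i),\us(t_i))-\eta_i\qquad\text{and}\qquad\bar\phi_n(\us(s_i))-\bar\phi(\us(s)),\quad s\in[t_{i-1},t_i],
\]
tend to $0$ in probability, uniformly in $i$ and $s$. All four terms are bounded in $L^{q/q'}$, so the convergence holds in $L^1$ as well. Lemma~\ref{average} now shows that the sum in the proposition differs from $\int_0^t\bar\phi(\us(s))\,\dd s$ by a term that tends to $0$ in the sense of $\limL$, plus an integral of $\bar\phi(\us)$ over a set of length at most $L\Delta$. By H\"older's inequality, the latter is negligible uniformly in $t\le T$.
\end{proof}

\section{Details for the proof of Theorem~\ref{CLT}}

\begin{proof}[Proof of Lemma~\ref{smooth}]
Set $S_j(t)=\iint_{-1}^tK(0,x_j-z)\rho(u,z)\,W'(\dd u,\dd z)$, $A=\us-S$ and
\[
\sigma^n(s)=S(s)+\frac1\Delta\int_{s-\Delta}^sA(u)\,\dd u,\qquad b^n(s)=\frac{A(s)-A(s-\Delta)}\Delta.
\]
Since $\|K(0)\|_{\Lambda'}<\infty$, the density $c$ is bounded in $L^{q/2}$. Hence $S$, $A$ and $\sigma^n$ are bounded in $L^q$ on compact intervals. The other two bounds hold because $\|A(t)-A(s)\|_{2p}\lesssim|t-s|^\gamma$ by \eqref{time}.
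\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ulemma}]
The first claim and \eqref{heat} follow from \eqref{interp} and Lemma~\ref{kernel}(1). Fix $t$ and let $\Phi(z,w)=\E f(z+w\circ\zeta_t)$. The entries of $\zeta_t$ have variance at most $1$. Differentiating under the expectation, we get from B1 that
\[
|\nabla\Phi|\lesssim P^{p-1},\qquad|\nabla^2\Phi|+|\nabla^3\Phi|\lesssim P^{p-2}.
\]
The same bounds hold for $\mu_n$ and $\mu$, which proves \eqref{U1}.

As $f$ is even and $\zeta_t$ is symmetric, $\Phi$ and $\nabla_w\Phi$ are even in $z$. Their $z$-gradients therefore vanish at $z=0$. By Taylor's formula, $\Psi(z,w)=\Phi(z,w)-\Phi(0,w)$ satisfies
\[
|\Psi|+|\nabla_w\Psi|\lesssim|z|^2P^{p-2},\qquad|\nabla_z\Psi|\lesssim|z|P^{p-2}.
\]
In law, $\zeta_\infty=\zeta_t+\zeta'$ with an independent centered Gaussian matrix $\zeta'$ whose rows have covariance $\int_t^\infty Q(u)\,\dd u=O(\theta(t))$. Thus
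\[
U(t,z,w)=\Psi(z,w)-\E\Psi(w\circ\zeta',w).
\]
By the bounds on $\Psi$ and the chain rule, the last expectation and its $w$-gradient are
\[
\lesssim(1+|w|)^p\,\E\bigl[|\zeta'|^2(1+|\zeta'|)^{p-2}\bigr]\lesssim\theta(t)(1+|w|)^p.
\]
This proves \eqref{U2}.
\end{proof}

Combining \eqref{U1} and \eqref{U2} with \eqref{Xmom} and Lemma~\ref{smooth}, we obtain for $s\in[s_i,t_i]$,
\begin{gather}
\|\nabla U_i(s)\|_{q/(p-1)}+\|\nabla^2U_i(s)\|_{q/(p-2)}\lesssim1,\label{moments}\\
\|U_i(s)\|_{q/p}+\|\nabla_wU_i(s)\|_{q/p}\lesssim\theta(t_i-s).\label{decay}
\end{gather}
Here $q/0=\infty$. Recall that $q/p>2$.

\begin{proof}[Proof of Lemma~\ref{drift}]
By \eqref{decay}, \eqref{small} and Lemma~\ref{smooth}, the first term of $D_i$ contributes at most a multiple of $\Delta^{\gamma-1}\int_0^\infty\theta\lesssim\Delta^\gamma$. By \eqref{moments}, the second contributes $O(h)$. Both bounds are $o(\sqrt\Delta)$. For the third term, \eqref{moments} and H\"older's inequality reduce the claim to
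\begin{equation}\label{Xi}
\int_{s_i}^{t_i}\|\Xi_i(s)_{jl,j'l'}\|_{p/2}\,\dd s=o(\sqrt\Delta)\qquad\text{whenever }\partial_{z_{jl}}\partial_{z_{j'l'}}f\not\equiv0.
\end{equation}

If $j\ne j'$, then by B2 we only need to consider white noise and Riesz noise with $\alpha>1$. In both cases, \eqref{Xi} follows from Lemma~\ref{kernel}(3).

Let $j=j'$ and $u=t_i-s$. Write $\sigma_j=\sigma(s,x_j)$ and $e_y=\sigma(s,x_j+y)-\sigma_j$. The kernels $g_l(u,\cdot)$ are even, and $\Lambda$ is invariant under translations and under $(y,z)\mapsto(-y,-z)$. Averaging over this reflection gives
\[
\Xi_i(s)_{jl,jl'}=\bigl(\sigma_j^2-\sigma^n_j(s)^2\bigr)Q_{ll'}(u)+\frac12\int g_l(u,y)g_{l'}(u,z)B(y,z)\,\Lambda(\dd y,\dd z),
\]
where
\[
B(y,z)=\sigma_j(e_y+e_{-y}+e_z+e_{-z})+e_ye_z+e_{-y}e_{-z}.
\]
By \eqref{space}, $\|B(y,z)\|_{p/2}\lesssim|y|^2+|z|^2$. Lemmas~\ref{smooth} and~\ref{kernel}(2) therefore bound the integrand in \eqref{Xi} by a multiple of $(\Delta^\gamma+u)\psi(u)^2$. By \eqref{env1}, the integral is $O(\Delta^\gamma)$.
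\end{proof}

\begin{proof}[Proof of Lemma~\ref{orth}]
We multiply all $H^n_i$ by a predictable version of the sign of $\dd\langle J^n,\cN\rangle$. This preserves the hypotheses and turns the quantity to be estimated into $\E[J^n(T)\cN(T)]$. So it suffices to show that $J^n(T)\to0$ weakly in $L^2(\Omega)$.

We have $J^n(T)=\iint_0^T\chi^n\,\dd W$, where, by H\"older's inequality,
\[
\|\chi^n(s,y)\|_2\lesssim\sqrt\Delta\sum_{i,j,l}|g_{jl}(t_i-s,y)|\one_{(s_i,t_i]}(s).
\]
By \eqref{BDG}, Lemma~\ref{kernel}(2) and \eqref{env2}, the sequence $J^n(T)$ is bounded in $L^2$. Truncation of $\chi^n$ shows that it lies in the $L^2$-closure of the space of integrals $\iint_0^T\eta\,\dd W$, where $\eta$ is predictable, bounded, and zero for $y$ outside a deterministic ball. It is thus enough to test against such an integral.

For such $\eta$, we have $|(\phi,\eta(s))_\Lambda|\le C_\eta\int|\phi(y)|\,\dd y$. This is clear for white noise, and for Riesz noise it holds because $|y|^{-\alpha}$ is locally integrable and decreasing in $|y|$. By Lemma~\ref{kernel}(1) and (2),
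\[
\Bigl|\E\Bigl[J^n(T)\iint_0^T\eta\,\dd W\Bigr]\Bigr|\lesssim\frac{C_\eta}{\sqrt\Delta\,\tau_n}\int_0^h\frac{\dd u}{1+u/\Delta}\lesssim C_\eta\,\Delta^{\alpha/4}\log(1+k_n)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
Sum \eqref{ito} at time $\bar t$ over all $i$ with $s_i<\bar t$. Since $U_i(t_i)=f(X_i(t_i))-\mu_n(\sigma^n(t_i))$, this gives
\begin{multline}\label{sum}
\sqrt\Delta\sum_{i=k_n}^{[t/\Delta]}\bigl(f(X_i(t_i))-\mu_n(\sigma^n(t_i))\bigr)-\cM^n(\bar t)\\
=\sqrt\Delta\sum_{s_i<\bar t}\bigl(U_i(s_i)+D_i(\bar t)\bigr)+\sqrt\Delta\sum_iE_i(\bar t)-\sqrt\Delta\sum_{s_i<\bar t<t_i}U_i(\bar t).
\end{multline}
We show that the three terms on the right tend to $0$ in the sense of $\limL$.

The first term has $O(1/\Delta)$ summands. Each is $o(\sqrt\Delta)$ by Lemma~\ref{drift} and the bound $\|U_i(s_i)\|_1\lesssim\theta(h)$.

In the second term, the $\dd S$-integrals add up to a martingale. At most $k_n$ windows contain a given time, so by \eqref{moments} and Doob's inequality its supremum has $L^2$-norm $O(\sqrt\Delta\,k_n)=o(1)$. The rest of this term is $\sum_j\langle J^{n,j},S_j\rangle_{\bar t}$, where $J^{n,j}$ is the martingale of Lemma~\ref{orth} for $H^n_i=\one_{(s_i,t_i]}\partial_{w_j}\nabla_zU_i$. It is negligible because $S$ does not depend on $n$.

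In the third term, the sum is bounded in $L^{q/p}$ for each $\bar t$, by \eqref{decay} and \eqref{small}. As $\bar t$ takes $O(1/\Delta)$ values, the supremum of this term has $L^{q/p}$-norm $O(\Delta^{1/2-p/q})=o(1)$.

On the left of \eqref{sum}, we may replace $\mu_n$ by $\mu$ (Lemma~\ref{Ulemma}) and restore the terms with $i<k_n$, at a total cost of $O(\sqrt\Delta\,k_n)$. It remains to compare $\Delta\sum_{i=1}^{[t/\Delta]}\mu(\sigma^n(t_i))$ with $V_f(t)$. Integration by parts on each grid interval shows that their difference is
\[
\Delta\int_0^{\bar t}\{s/\Delta\}\,\dd\bigl(\mu(\sigma^n(s))\bigr)+\int_0^{\bar t}\bigl(\mu(\sigma^n(s))-\mu(\us(s))\bigr)\,\dd s-\int_{\bar t}^t\mu(\us(s))\,\dd s.
\]
The function $\mu$ obeys the bounds \eqref{U1}, and
\[
\dd\bigl(\mu(\sigma^n)\bigr)=\bigl(\nabla\mu(\sigma^n)\cdot b^n+\tfrac12\nabla^2\mu(\sigma^n):c\bigr)\,\dd s+\nabla\mu(\sigma^n)\cdot\dd S.
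\]
By Lemma~\ref{smooth}, the suprema of the first two terms are therefore $O(\Delta^\gamma)$ in $L^1$. The third is at most $\Delta^{1-p/q}\bigl(\int_0^T|\mu(\us(s))|^{q/p}\,\dd s\bigr)^{p/q}$. All three are $o(\sqrt\Delta)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bracket}]
For $r\ge0$ and $i\ge k_n+r$, consider the matrix-valued covariation $C_{i,r}=\langle\cM_i,\cM_{i-r}\rangle$. By \eqref{moments}, the variables $\nabla_zU_i(s)\sigma(s,y)$ are bounded in $L^{q/p}$. So \eqref{BDG}, Lemma~\ref{kernel}(2) and \eqref{env2} give
\begin{equation}\label{dom}
\|\cM_i(t_i)\|_{q/p}+\|C_{i,r}(t_i)\|_{q/(2p)}\lesssim1,\qquad\E\int|\dd C_{i,r}|\lesssim(1+r)^{-1-\alpha/4}.
\end{equation}
We claim that for each fixed $r$,
\begin{equation}\label{lag}
\Delta\sum_{i=k_n+r}^{[t/\Delta]}C_{i,r}(t_i)\limL\int_0^tR_r(\us(s))\,\dd s.
\end{equation}

The martingale $\cM_i\cM_{i-r}^\top-C_{i,r}$ vanishes up to time $s_i$. By Lemma~\ref{average}, we may therefore replace $C_{i,r}(t_i)$ in \eqref{lag} by $\cM_i(t_i)\cM_{i-r}(t_{i-r})^\top$.

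Next, $\|E_i(t_i)\|_1\lesssim\sqrt h$. This follows from It\^o's isometry for the $\dd S$-integral, and from the Kunita--Watanabe inequality for the covariation, since $\int\partial_{w_j}\nabla_zU_i:\dd X_i$ is bounded in $L^2$ and $\|S(t_i)-S(s_i)\|_2\lesssim\sqrt h$. Hence \eqref{ito}, \eqref{decay}, Lemmas~\ref{smooth}--\ref{drift} and A3 imply that
\[
\cM_{i'}(t_{i'})-\bigl(f(X_{i'}(t_{i'}))-\mu(\us(t_i))\bigr)\to0,\qquad i'\in\{i,i-r\},
\]
in $L^1$, uniformly in $i$. These variables are bounded in $L^{q/p}$, so they also tend to $0$ in $L^2$. We may thus replace $C_{i,r}(t_i)$ by
\[
\bigl(f(X_i(t_i))-\mu(\us(t_i))\bigr)\bigl(f(X_{i-r}(t_{i-r}))-\mu(\us(t_i))\bigr)^\top.
\]
This is a continuous function of $\us(t_i)$ and of $L+r$ consecutive normalized increments, with growth exponent $2p<q$. Proposition~\ref{genLLN}, with $L+r$ in place of $L$, now gives \eqref{lag}; the omitted initial terms contribute $O(h)$.

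By \eqref{dom} and \eqref{lag}, $\E\sup_{t\le T}|\int_0^tR_r(\us(s))\,\dd s|\lesssim(1+r)^{-1-\alpha/4}$. This is summable, which proves the first assertion. Finally,
\[
\langle\cM^n\rangle_t=\Delta\sum_iC_{i,0}(t)+\sum_{r\ge1}\Delta\sum_{i\ge k_n+r}\bigl(C_{i,r}(t)+C_{i,r}(t)^\top\bigr).
\]
For fixed $r$ and $t$, the sum $\Delta\sum_iC_{i,r}(t)$ differs from the left-hand side of \eqref{lag} only through the at most $k_n$ indices with $s_i<t<t_i$, hence by $O(h)$ in $L^1$. Dominated convergence in $r$, justified by \eqref{dom}, yields $\langle\cM^n\rangle_t\to\cC(t)$ in $L^1$.
\end{proof}

\end{document}
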